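# THE SINGLE RING THEOREM AT ITS CRITICAL POINT: a universal point process and the law of the inner radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of a large complex matrix with weight $\exp[-N\,{\rm tr}\,V(\phi^\dagger\phi)]$ fill a disk or an annulus. At the transition between the two shapes the inner radius jumps from zero to a finite value $r_1$. We resolve this jump at finite $N$, for polynomial potentials of any degree. In a critical window, generically of width $N^{-1/2}$ in the coupling, the eigenvalues in the emerging hole converge to a universal point process with one parameter $c$. We construct this process and show that its mean density, in units of $r_1$, is exactly $c(1+|z|^2)/\pi(1-|z|^2)^3$. The hole is empty only in the limit $c=0$. For the quartic ensemble we follow the inner radius through the rest of the crossover. It passes through a Fréchet law, and at the critical point it fluctuates on the scale $N^{-1/3}\log N$, with a law given by a ratio of Tracy–Widom functions.

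## 1 Introduction

Much is now known about $N\times N$ non-hermitean random matrices drawn from

$$P(\phi)=\frac1Z\,e^{-N\,{\rm tr}\,V(\phi^\dagger\phi)},\tag{1.1}$$

with $V$ a polynomial. Feinberg and Zee [1] found by summing planar diagrams that the eigenvalues fill a disk or an annulus. This is the Single Ring Theorem. They also solved the quartic ensemble, in which one shape turns into the other. Feinberg, Scalettar and Zee [2] stressed that the annulus is born with a finite inner radius $r_1$.

The limiting density was identified in free probability by Haagerup and Larsen [3]. Convergence to it was proved by Guionnet, Krishnapur and Zeitouni [4], with a hypothesis later removed by Rudelson and Vershynin [5]. Bao, Erdős and Schnelli [6] proved a local law in the bulk. Recent work [7] studies how the theorem fails when the two-sided unitary invariance is broken.

These results do not say whether the hole contains eigenvalues. Guionnet and Zeitouni [8] and Benaych-Georges [9] proved that it is empty when $\|\phi^{-1}\|$ is bounded, a condition that fails at the transition. The moment bound in [9] tolerates some growth of $\|\phi^{-1}\|$, but it is one-sided and gives no limit law. Claeys and Kuijlaars [10] treated the critical *singular* values, in a window of width $N^{-2/3}$. We know of no limit theorem for the complex eigenvalues at the transition.

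In this paper we prove such theorems. Let $\kappa/\pi$ be the planar eigenvalue density at the origin, and let $r_{\min}$ be the smallest modulus of an eigenvalue. Near a critical point the shape is decided by

$$c=\lim N\kappa\,r_1^2 .$$

If $c=0$ then $r_{\min}\to r_1$, and if $c=\infty$ then $r_{\min}\to0$. In between, the eigenvalues of $\phi/r_1$ in the unit disk converge to a point process $\Xi_c$ that does not depend on $V$ (Theorem 2). Its mean number of points in $|z|<r$ is $cr^2/(1-r^2)^2$ (Theorem 1). The limit of $r_{\min}/r_1$ is then a non-degenerate random variable. The singular values may occupy any number of intervals, and the critical point may be of higher order.

For $V(x)=2m^2x+gx^2$ with $m^2=-\sqrt{2g}\,(1-\varepsilon)$, Theorem 3 gives the following crossover.

| distance from the critical point | size of $1-r_{\min}/r_1$ | limit law |
|---|---|---|
| $\varepsilon\sim\tau N^{-1/2}$, $\tau>0$ | $1$ | innermost point of $\Xi_{\tau^2}$ |
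| $N^{-2/3}\ll\varepsilon\ll N^{-1/2}$ | $N\varepsilon^2\log(1/N\varepsilon^2)$ | Fréchet |
| $\varepsilon=O(N^{-2/3})$ | $N^{-1/3}\log N$ | Tracy–Widom ratio |

Thus the hole opens in a much wider window than the one in which the singular values become critical.

Several ingredients come from earlier work. Section 2 rests on the relation between eigenvalues and singular values found by Kieburg and Kösters [11], and extends an argument of Kostlan [12]. Forrester and Ipsen [13] showed that one singular value of order $N^{-1/2}$, inserted in a unitary matrix, sends eigenvalues into the hole. Our limit of matrix corners follows Olshanski and Vershik [14]. The link between inverse Wishart matrices and the Bessel process is due to Assiotis [15]. Section 4 uses the entire-function approach to universality of Lubinsky [16]; see also [17].

Throughout, $x_1<\dots<x_N$ are the eigenvalues of $\phi^\dagger\phi$, and

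$$\alpha_j=\frac1{Nx_j},\qquad S_N=\sum_j\alpha_j .$$

Constants $C$ do not depend on $N$, and $\Rightarrow$ denotes convergence in law.

## 2 The Gas of Eigenvalues and the Pivots

In this section $\phi$ may have any density that is invariant under left and right multiplication by unitary matrices. Then $A=\phi^{-1}$ also has such a density, say $\mathcal P$. The matrix $B=A^\dagger A$ has eigenvalues $N\alpha_j$ and independent Haar eigenvectors. Let $B_j$ be its upper left $j\times j$ corner, and define the *pivots*

$$p_j=\det B_j/\det B_{j-1}.$$

They are the squared diagonal entries in the QR decomposition of $A$.

Put $f=\int\mathcal P({\rm diag}\,\zeta+T)\,dT$, where $T$ runs over strictly upper triangular matrices. By invariance, $f$ is a function of the $|\zeta_j|^2$ only. The Jacobians of the Schur and QR decompositions [11] give the densities

$$\frac{C_N}{N!}\,\big|\det[\zeta_i^{N-j}]\big|^2f(|\zeta_1|^2,\dots,|\zeta_N|^2)\qquad\text{and}\qquad C_N\prod_jp_j^{N-j}f(p_1,\dots,p_N).\tag{2.1}$$

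The first is the density of the eigenvalues of $A$ in random order, with respect to $\prod d|\zeta_j|^2\,d\arg\zeta_j/2\pi$. In particular $f$ is symmetric. The second is the density of the pivots. Integrating out the arguments shows that the two constants $C_N$ agree.

**Lemma 1.** *Let $t>0$ and $J=\{j:p_j>t\}$.*

*(a) The eigenvalues of $\phi$ in the disk $|z|^2<1/t$ can be sampled as follows. Their moduli are $p_j^{-1/2}$, $j\in J$. Given the pivots, their arguments have density proportional to $|\det[z_i^{\,j}]_{i,j\in J}|^2$. In particular $r_{\min}^{-2}$ has the law of $\max_jp_j$.*

*(b) With $e_j$ the elementary symmetric polynomial,*

$$\mathbb P(p_j>t\mid x)\le t^{-j}N^je_j(\alpha)\Big/\binom Nj\le(S_N/t)^j.\tag{2.2}$$

*Proof.* (a) Suppose exactly $n$ eigenvalues $\zeta_1,\dots,\zeta_n$ of $A$ have $|\zeta|^2>t$. Expand the determinant in (2.1) along these $n$ rows. Integration over the arguments of the other eigenvalues removes the cross terms. By the symmetry of $f$, the density of $\zeta_1,\dots,\zeta_n$ is

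$$\frac{C_N}{n!}\sum_{|J|=n}\big|\det[\zeta_i^{N-j}]_{i\le n,\,j\in J}\big|^2\int_{[0,t]^{J^c}}f\big(|\zeta_1|^2,\dots,|\zeta_n|^2,(p_j)_{j\notin J}\big)\prod_{j\notin J}p_j^{N-j}dp_j .$$

Integrate the term $J$ over the remaining arguments. The squared determinant becomes a permanent, and we obtain the symmetrized density of $(p_j)_{j\in J}$ on the event $\{j:p_j>t\}=J$. At fixed moduli the same term is proportional to $|\det[z_i^{\,j}]|^2$, where $z_i=1/\zeta_i$.

(b) Permute the first $j$ variables cyclically in the second density of (2.1). This gives

$$\mathbb P(p_j>t)=\mathbb E\big[1_{p_1>t}\;p_1^{-j}\det B_j\big]\le t^{-j}\,\mathbb E\det B_j .$$

The same holds conditionally on $x$, because $\mathcal P$ may be multiplied by any bounded non-negative function of $x$. All principal $j\times j$ minors of $B$ have the same conditional mean, and their sum is $N^je_j(\alpha)$. The last bound in (2.2) is Maclaurin's inequality. ∎

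The sampling rule in (a) does not depend on $N$ or on the ensemble. So it is enough to find the limit of the pivots.

## 3 The Critical Point Process

Let $G_n$ be an $n\times n$ matrix of independent standard complex Gaussians. For $c>0$ put

$$\phi_n=G_n\,(c+G_n^\dagger G_n)^{-1/2}.\tag{3.1}$$

Section 2 applies to $\phi_n$, with $B=1+cW_n^{-1}$ and $W_n=G_nG_n^\dagger$.

All these matrices $W_n$ can be realized together. Let $T$ be an infinite upper triangular matrix with independent entries. The entries above the diagonal are standard complex Gaussians, and $T_{jj}^2=\Gamma_j$ has the Gamma distribution of shape $j$. By Gram–Schmidt we may take $W_n=T_nT_n^\dagger$, where $T_n$ is the upper left corner of $T$. Then $W_k^{-1}$ is the upper left corner of $W_n^{-1}$ for $k\le n$, so the pivots do not depend on $n$.

Let $a_j$ be the part of column $j$ of $T$ above the diagonal. Taking a Schur complement in $c+T_j^\dagger T_j$, we find that the pivots are

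$$\hat p_j=1+\frac c{\Gamma_j}\Big(1+a_j^\dagger(c+W_{j-1})^{-1}a_j\Big),\qquad \hat p_1=1+\frac c{\Gamma_1}.\tag{3.2}$$

**Theorem 1.** *The spectrum of $\phi_n$ converges to a point process $\Xi_c$ in the open unit disk, in total variation on each smaller disk. The process is obtained from (3.2) by the rule of Lemma 1(a). It is rotation invariant, and for $0<r<1$*

$$\mathbb E\,\#\{z\in\Xi_c:|z|<r\}=\frac{c\,r^2}{(1-r^2)^2}.\tag{3.3}$$

*The probability $\Phi_c(r)=\mathbb P(\hat p_j\le r^{-2}\text{ for all }j)$ that this disk is empty satisfies*

$$0<\Phi_c(r)\le e^{-cr^2/(1-r^2)}.$$

*Proof.* Put $t=r^{-2}$. In the Appendix we show that $\mathbb E\,\#\{j:\hat p_j>t\}=ct/(t-1)^2$. Hence $J=\{j:\hat p_j>t\}$ is almost surely finite, and $J\subset\{1,\dots,n\}$ with probability tending to one. Lemma 1(a) now gives the convergence and (3.3). The upper bound on $\Phi_c$ is $\mathbb P(\hat p_1\le t)$.

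For positivity, choose $k$ such that $\hat p_j\le t$ for all $j>k$ with positive probability. Multiply the first $k$ columns of $T$ by $L>1$. For $j>k$ this increases $W_{j-1}$, and so decreases $\hat p_j$. The first $k$ pivots become at most $1+c\|W_k^{-1}\|/L^2$. For large $L$, all the new pivots are therefore at most $t$ with positive probability. The new law of $T$ is equivalent to the old one. ∎

## 4 Non-Gaussian Ensembles Near the Wall

We return to (1.1), and let the potential $V_N$ depend on $N$. The $x_j$ have density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_je^{-NV_N(x_j)}$ on the positive half-line. They form a determinantal process. Let $\rho_N$ be its one-point function, of total mass $N$. Let $\mu_N$ be the equilibrium measure of $V_N$ on $[0,\infty)$, and put

$$\kappa_N=\int V_N'\,d\mu_N .$$

We assume that the system is in the disk phase or on its boundary, in the following sense.

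**(H)** *The $V_N$ converge to a non-constant polynomial $V$ of the same degree, with positive leading coefficient. The support of $\mu_N$ contains a fixed interval $[0,x_0]$, with $x_0>0$.*

We use the following standard facts [18]. The supports lie in a fixed compact set. The $\mu_N$ converge to the equilibrium measure $\mu$ of $V$, and so does the empirical measure of the $x_j$, in probability. Put $U(z)=\int\log|z-x|\,d\mu_N(x)$. After adding a bounded constant to $V_N$, we have $2U\le V_N$ on $[0,\infty)$, with equality on the support.

Let $F(z)=\int d\mu_N(x)/(z-x)$. Stationarity of the energy under the vector field $x/(z-x)$ gives

$$-z\Big(F-\frac{V_N'}2\Big)^2=q(z):=\kappa_N-z\Big(\frac{V_N'(z)^2}4-\int\frac{V_N'(z)-V_N'(x)}{z-x}\,d\mu_N(x)\Big).$$

Thus $\mu_N$ has density $\pi^{-1}\sqrt{q_+(x)/x}\le C/\sqrt x$. It follows that $U$ is Hölder continuous with exponent $1/3$, uniformly in $N$.

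By (H), the function $h(z)=\sqrt{-z}\,(V_N'/2-F)$ has equal, non-negative boundary values on the two sides of $(0,x_0)$. It is therefore holomorphic in $|z|<x_0$. It is uniformly bounded there because $h^2=q$, and $h(0)=\sqrt{\kappa_N}$.

Define $\theta(w)=2\int_0^wh(v^2)\,dv$ for $|w|\le w_0=\sqrt{x_0}/2$. This function is odd, and real on the real axis. It satisfies

$$\theta'(w)=2\sqrt{\kappa_N}+O(|w|^2),\qquad 2U(w^2)-{\rm Re}\,V_N(w^2)=2\,{\rm Im}\,\theta(w)\quad({\rm Im}\,w\ge0).\tag{4.1}$$

### 4.1 A Bound on the Density

To a polynomial $Q$ of degree less than $N$ attach the even entire function $\psi(w)=Q(w^2)e^{-NV_N(w^2)/2}$. Its norm is

$$\|\psi\|^2=\int_{\mathbb R}|\psi|^2|w|\,dw=\int_0^\infty|Q|^2e^{-NV_N}dx .$$

The correlation kernel of the $x_j$ is the reproducing kernel of this space. In particular $\rho_N(w^2)=\sup_{\|\psi\|=1}|\psi(w)|^2$ for real $w$.

**Lemma 2.** *Under (H), for large $N$ and $0<x\le x_0/64$,*

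$$\rho_N(x)\le C\,\big(N\sqrt{\kappa_N}+Nx+N^{1/3}\big)\big/\sqrt x.\tag{4.2}$$

*Proof.* Let $\|\psi\|=1$. Let $M$ be the maximum of $|Q|^2e^{-NV_N}$ on the support, attained at $x^*$. The maximum principle gives $|Q|^2\le Me^{2NU}$ on $\mathbb C$. By Hölder continuity, $|Q^2e^{-NV_N}|\le CM$ within distance $N^{-3}$ of $x^*$. By Cauchy's estimate, $|Q|^2e^{-NV_N}\ge M/2$ on $[x^*,x^*+N^{-3}/C]$. Hence $M\le CN^3$.

Consider $\Psi=w\psi^2e^{2iN\theta}$ on the upper half-disk of radius $w_0$. By (4.1), $|\Psi|\le CN^3$ there. On the diameter, $\int|\Psi|\,dw\le1$.

Seen from a point $w$ with $|w|\le w_0/2$, the arc has harmonic measure at most $C\,{\rm Im}\,w$. The harmonic measure on the diameter has density at most $1/(\pi\,{\rm Im}\,w)$. Subharmonicity of $\log|\Psi|$ and Jensen's inequality give

$$\log|\Psi(w)|\le\log\Big(1+\frac1{\pi\,{\rm Im}\,w}\Big)+C\,{\rm Im}\,w\,\log N .$$

Since $\psi$ is even, we obtain

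$$|w|\,|\psi(w)|^2\le\frac C{|{\rm Im}\,w|}\,e^{2N|{\rm Im}\,\theta(w)|}\qquad\big(|w|\le w_0/2,\ \ 0<|{\rm Im}\,w|\le N^{-1/4}\big).\tag{4.3}$$

Now let $w$ be real, and take the circle about $w$ of radius $\varrho=(N\sqrt{\kappa_N}+Nw^2+N^{1/3})^{-1}$. On this circle $N|{\rm Im}\,\theta|\le C$, by (4.1). Averaging the logarithm of (4.3) over it gives $|w||\psi(w)|^2\le C/\varrho$. ∎

### 4.2 The Bessel Limit

Let $\xi_1<\xi_2<\cdots$ be the Bessel process, the determinantal process on $(0,\infty)$ with kernel $\int_0^1J_0(2\sqrt{s\xi})J_0(2\sqrt{s\xi'})\,ds$. We need convergence to it in a regime where the strength $\kappa_N$ of the hard edge tends to zero.

**Lemma 3.** *Assume (H), and put $\lambda=2N\sqrt{\kappa_N}$.*

*(a) If $\lambda/N^{1/3}\to\infty$, then $\limsup\rho_N(0)/(N^2\kappa_N)\le1$.*

*(b) If $\liminf N\kappa_N>0$, then $(N^2\kappa_Nx_j)_{j\ge1}\Rightarrow(\xi_j)_{j\ge1}$.*

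*Proof.* Let $\mathcal H_N$ be the space of functions $\tilde\psi(u)=\psi(u/\lambda)/\lambda$, with the norm of $L^2(\mathbb R,|u|du)$. The rescaling is an isometry. Let $\mathcal H$ be the space of even entire functions of finite norm that are $O(e^{|{\rm Im}\,u|})$.

By the Paley–Wiener theorem for radial functions in the plane, $\mathcal H$ consists of the functions $\varphi(u)=\int_0^1\hat\varphi(s)J_0(us)\,s\,ds$ with $\hat\varphi\in L^2(s\,ds)$. Its reproducing kernel is

$$\mathcal K(u,u')=\tfrac12\int_0^1J_0(us)J_0(u's)\,s\,ds .$$

(a) By (4.1), $N\theta(u/\lambda)=u+o(1)$ on compact sets. Rescale (4.3) and average its logarithm over unit circles. For $\|\tilde\psi\|\le1$ this gives $|\tilde\psi(u)|\le Ce^{|{\rm Im}\,u|}$ on any compact set, for large $N$, with $C$ independent of the set. (Near $u=0$ use the maximum principle.)

So such functions form a normal family. By Fatou's lemma their limits lie in the unit ball of $\mathcal H$. Hence $\limsup\rho_N(0)/\lambda^2\le\mathcal K(0,0)=1/4$.

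(b) We first show that a dense subset of $\mathcal H$ can be approximated from $\mathcal H_N$. Take $\hat\varphi\in C_c^\infty(0,1)$, so that $|\varphi(u)|\le C_m(1+|u|)^{-m}e^{|{\rm Im}\,u|}$ for every $m$. Define the entire function

$$E(z)=\lambda\,\varphi(\lambda\sqrt z)\,e^{NV_N(z)/2}.$$

Let $\chi$ be a smooth cutoff, equal to $1$ for $|z|\le N^{-4/5}$ and to $0$ for $|z|\ge2N^{-4/5}$. On the intervening annulus, $w=\sqrt z$ satisfies $N\theta(w)=\lambda w+O(N^{-1/5})$ and $\lambda|w|\ge N^{1/10}/C$. By (4.1), $|E\,\bar\partial\chi|\,e^{-NU}=O(N^{-\infty})$, that is, it is smaller than every power of $1/N$.

Hörmander's theorem [19, Theorem 4.4.2], with the subharmonic weight $2(N-1)U$, provides a solution of $\bar\partial v=E\,\bar\partial\chi$ with

$$\int|v|^2e^{-2(N-1)U}(1+|z|^2)^{-2}d^2z\le\int|E\,\bar\partial\chi|^2e^{-2(N-1)U}d^2z=O(N^{-\infty}).$$

The function $Q=\chi E-v$ is entire. Finiteness of the left side makes it a polynomial of degree less than $N$.

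The Cauchy–Pompeiu formula on disks of radius $N^{-3}$ turns the integral bound into $|v|\le O(N^{-\infty})(1+|z|^2)e^{(N-1)U}$. On the positive axis $2U\le V_N$, so

$$|v|^2e^{-NV_N}\le O(N^{-\infty})(1+x^2)^2e^{-V_N}.$$

Therefore the element $\varphi_N\in\mathcal H_N$ attached to $Q$ tends to $\varphi$, both in norm and pointwise on $\mathbb R$.

Let $\mathcal K_N$ be the reproducing kernel of $\mathcal H_N$, and fix a real $u'$. By (a), $\mathcal K_N(\cdot,u')$ is bounded in norm. Along a subsequence it converges, locally uniformly and weakly, to some $k\in\mathcal H$. Passing to the limit in $\langle\varphi_N,\mathcal K_N(\cdot,u')\rangle=\varphi_N(u')$ gives $\langle\varphi,k\rangle=\varphi(u')$. Hence $k=\mathcal K(\cdot,u')$.

So $\mathcal K_N\to\mathcal K$ pointwise, and boundedly on compact sets. This implies convergence of the determinantal processes. In the variable $\xi=u^2/4=N^2\kappa_Nx$ the limit is the Bessel process. ∎

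## 5 Universality Inside the Hole

We approach the transition by letting $\kappa_N\to0$. For small $y>0$ we have

$$|V_N'(-y)/2-F(-y)|=|h(-y)|/\sqrt y\le(\sqrt{\kappa_N}+Cy)/\sqrt y .$$

Letting $N\to\infty$ and then $y\to0$ gives

$$\gamma:=\frac1{r_1^2}:=\int\frac{d\mu(x)}x=-\frac{V'(0)}2\in(0,\infty).\tag{5.1}$$

This $r_1$ is the inner radius of the limiting ring [2, 3].

**Theorem 2.** *Assume (H). Suppose that $\kappa_N\to0$ and $N\kappa_Nr_1^2\to c\in[0,\infty]$.*

*(a) If $0<c<\infty$, the eigenvalues of $\phi/r_1$ in the open unit disk converge in law, in the vague topology, to $\Xi_c$. Moreover $\mathbb P(r_{\min}>r\,r_1)\to\Phi_c(r)$ for $0<r<1$.*

*(b) If $c=0$, then $r_{\min}\to r_1$ in probability.*

*(c) If $c=\infty$, then $r_{\min}\to0$ in probability.*

Since $\Phi_c<1$, it follows that $r_{\min}\to r_1$ *if and only if* $N\kappa_N\to0$.

*Proof.* Write $B=N\sum_j\alpha_ju_ju_j^\dagger$, where the $u_j$ are the columns of a Haar unitary matrix. If $c=\infty$, Lemma 3(b) gives $\alpha_1\to\infty$. Then $p_1\ge\alpha_1N|u_1(1)|^2\to\infty$, which proves (c). From now on $c<\infty$.

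*Step 1: the singular values.* By (4.2), for small $\epsilon,\eta>0$,

$$\mathbb E\sum_j\alpha_j\,1\{\alpha_j\le\epsilon,\ x_j\le\eta\}\le C\big(\sqrt{N\kappa_N\epsilon}+\sqrt\eta+N^{-1/6}\big).$$

The terms with $x_j>\eta$ add up, in the limit, to $\int_\eta^\infty d\mu/x$. Hence $\sum_j\alpha_j1\{\alpha_j\le\epsilon\}\to\gamma$ in probability, as $N\to\infty$ and then $\epsilon\to0$.

If $c>0$, the large $\alpha_j$ are described by Lemma 3(b). If $c=0$, then (4.2) gives $\mathbb P(\alpha_1>\epsilon)\to0$. In both cases

$$(\alpha_1,\alpha_2,\dots;\,S_N)\ \Rightarrow\ \gamma\Big(\frac c{\xi_1},\frac c{\xi_2},\dots;\ 1+\sum_j\frac c{\xi_j}\Big).\tag{5.2}$$

The series converges because the Bessel density is $O(\xi^{-1/2})$ at infinity. By Skorokhod's representation we may assume that (5.2) holds almost surely, and we condition on the $\alpha_j$.

*Step 2: the first $k$ pivots.* Fix $k$ and $M$. The first $k$ coordinates of $\sqrt Nu_1,\dots,\sqrt Nu_M$ converge to independent standard Gaussian vectors $y_j\in\mathbb C^k$.

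The terms $j>M$ contribute to $B_k$ a matrix whose mean is $\sum_{j>M}\alpha_j$ times the identity. Its entries have variance at most $2\sum_{j>M}\alpha_j^2\le2\alpha_{M+1}S_N$. Letting $N\to\infty$ and then $M\to\infty$, we get

$$B_k\Rightarrow\gamma\,(1+cY_k),\qquad Y_k=\sum_j\xi_j^{-1}y_jy_j^\dagger .$$

To identify $Y_k$, apply the same argument to $W_N^{-1}$. Its eigenvalues are $N\alpha_j'$, where $\alpha_j'=1/(N^2x_j)$ and the $x_j$ come from the potential $V(x)=x$. This potential satisfies (H) with $\kappa_N=1$. Lemma 3(b) gives $\alpha_j'\Rightarrow1/\xi_j$, and (4.2) gives

$$\mathbb E\sum_j\alpha_j'\,1\{\alpha_j'\le\epsilon\}\le C\sqrt\epsilon+C/N .$$

So the $k\times k$ corner of $W_N^{-1}$ converges to $Y_k$. But this corner is $W_k^{-1}$ for every $N$, and so $Y_k$ has the law of $W_k^{-1}$. Therefore

$$(p_1,\dots,p_k)\Rightarrow\gamma\,(\hat p_1,\dots,\hat p_k),\tag{5.3}$$

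where $\hat p_j=1$ if $c=0$.

*Step 3: the remaining pivots.* Let $t>t'>\gamma$. By (5.2) we can choose $M$ with $\sum_{j>M}\alpha_j<t'$ for large $N$. Separate the $M$ largest $\alpha_j$, and apply Maclaurin's inequality to the others:

$$N^je_j(\alpha)\le\sum_{i\le\min(M,j)}(NS_N)^i\binom N{j-i}(t')^{j-i}.$$

Since $m(N-m+1)\ge N$ for $1\le m\le N$, we have $N^i\binom N{j-i}\le j^{2i}\binom Nj$. Thus (2.2) gives $\mathbb P(p_j>t\mid x)\le Cj^{2M}(t'/t)^j$, uniformly in $j$ and in large $N$. Here $C$ and $M$ depend on the realization. By bounded convergence,

$$\lim_{k\to\infty}\limsup_{N\to\infty}\mathbb P(p_j>t\text{ for some }j>k)=0.\tag{5.4}$$

If $c=0$, then (5.3) and (5.4) give $\max_jp_j\to\gamma$, which is (b).

Let $c>0$ and $t=\gamma/r^2$. The rule of Lemma 1(a) depends continuously on $(p_1,\dots,p_k)$ wherever no $p_j$ equals $t$. The $\hat p_j$ have no atoms. So (5.3) and (5.4) give convergence of the configuration in $|z|<r\,r_1$, which is (a). ∎

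**The width of the window.** The hypotheses hold on the disk side of any generic one-interval transition. Suppose that $\mu$ has density $\frac1{2\pi}D(x)\sqrt{(b-x)/x}$ on $[0,b]$. Suppose also that $D(0)=0<D'(0)$, that $D>0$ on $(0,b]$, and that the variational inequality is strict beyond $b$.

For the potential $V+tx$, let $D_t$ be the polynomial part of $(V'(z)+t)\sqrt{z/(z-b_t)}$ at infinity. Fix $b_t$ by requiring the coefficient of $1/z$ to be $2$. At $t=0$ this coefficient has derivatives $D(b)/2$ in $b$ and $b/2$ in $t$. Hence $b_t$ exists and $\dot b=-b/D(b)$. Since $\partial_bD(0)=D(b)/2b$, we get $D_t(0)=t/2+O(t^2)$.

For small $t>0$, positivity and the variational inequality persist. So $D_t$ and $b_t$ describe the equilibrium measure, and $\kappa=b_tD_t(0)^2/4\sim bt^2/16$. Thus $V_N=V+tN^{-1/2}x$, with $t>0$ fixed, satisfies Theorem 2 with $c=b\,r_1^2t^2/16$.

## 6 The Phase Transition in the Quartic Ensemble

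Let $V_N(x)=2m^2x+gx^2$ with $g>0$ fixed. Put

$$\gamma=\sqrt{2g}=r_1^{-2},\qquad m^2=-\gamma(1-\varepsilon),\qquad R=r_{\min}/r_1,$$

where $\varepsilon=\varepsilon_N\to0$. Let $F_{\rm TW}$ be the Tracy–Widom distribution function of the GUE [20].

**Theorem 3.** *(a) Suppose $\sqrt N\varepsilon\to\tau\in[-\infty,\infty]$. If $\tau\le0$ then $R\to1$, and if $\tau=\infty$ then $R\to0$, in probability. If $0<\tau<\infty$, the conclusions of Theorem 2(a) hold with $c=\tau^2$.*

*(b) Suppose $N^{-2/3}\ll\varepsilon\ll N^{-1/2}$, and put $c_N=N\varepsilon^2$. Then for $y>0$*

$$\mathbb P\Big(\frac{2(1-R)}{c_N\log(1/c_N)}\le y\Big)\to e^{-1/y}.$$

*(c) Suppose $N^{2/3}\varepsilon\to-s/2$ with $s\in\mathbb R$. Then for $y>0$*

$$\mathbb P\Big(\frac{6N^{1/3}(1-R)}{\log N}\le y\Big)\to\frac{F_{\rm TW}(s-1/y)}{F_{\rm TW}(s)}.$$

### 6.1 The Wide Window

For $\varepsilon\ge0$ the equilibrium density is $\pi^{-1}(gx+a)\sqrt{(b-x)/x}$ on $[0,b]$, where [1]

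$$a=\frac{2m^2+\sqrt{m^4+6g}}3,\qquad b=\frac{2\sqrt{m^4+6g}-2m^2}{3g}.$$

So (H) holds, and $\kappa_N=ba^2=\gamma\varepsilon^2(1+o(1))$. Part (a) then follows from Theorem 2.

For $\varepsilon<0$, the density of the ordered $x_j$ is the density at $\varepsilon=0$ multiplied by the increasing function $\exp(2N\gamma|\varepsilon|\sum x_j)$. The density at $\varepsilon=0$ is log-supermodular. By the FKG inequality [21], $\alpha_1$ and $S_N$ are stochastically smaller than at $\varepsilon=0$. Hence $\alpha_1\to0$ and $S_N\le\gamma+o_P(1)$.

Convergence of the empirical measure gives $S_N\ge\gamma-o_P(1)$. So (5.2) holds with $c=0$. Steps 2 and 3 of Section 5 then complete the proof of (a).

### 6.2 The Innermost Eigenvalue

**Lemma 4.** *Suppose that $\alpha_1\to0$ and $S_N\to\gamma$ in probability, and that $\sum_j\alpha_j^2=O_P(\alpha_1^2)$. Then*

$$\max_jp_j=S_N+(1+o_P(1))\,\alpha_1\log(1/\alpha_1).$$

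*Proof.* By conditioning we may treat the $\alpha_j$ as deterministic. Write $a=\alpha_1$ and $L=\log(1/a)$, and fix $0<\epsilon<1/2$. Since $S_N^2\le N\sum\alpha_j^2$, we have $a\ge N^{-1/2}/C$.

*Upper bound.* We have $p_j\le B_{jj}$. The variable $B_{jj}$ has the law of the conditional mean of $\sum\alpha_i|y_i|^2$ given the direction of a standard Gaussian vector $y\in\mathbb C^N$. For $\vartheta=(1-\epsilon)/a$, Jensen's inequality gives

$$\mathbb E\,e^{\vartheta B_{jj}}\le\prod_i(1-\vartheta\alpha_i)^{-1}\le C_\epsilon e^{\vartheta S_N}.$$

With $t=S_N+(1+2\epsilon)aL$ we obtain $\mathbb P(p_j>t)\le C_\epsilon a^{1+\epsilon-2\epsilon^2}$. The sum of these bounds over $j\le2\gamma/a$ tends to zero. By (2.2), the sum over larger $j$ is at most $Ca^{-1}e^{-2L}=Ca$.

*Lower bound.* Let $k=\lfloor a^{\epsilon-1}\rfloor$. Given one row of the eigenvector matrix, any other row is uniform on the orthogonal sphere. Hence, for $j\ne l$ and every integer $n\ge1$,

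$$\mathbb E|B_{jl}|^{2n}\le n!^2\Big(2\sum_i\alpha_i^2\Big)^n\le C_na^{2n}.$$

Also ${\rm Var}\,B_{jj}\le Ca^2$. So, with probability tending to one, all off-diagonal entries of $B_k$ are at most $a^{1-\epsilon/4}$ in modulus, and all diagonal entries are within $a^{1/4}$ of $S_N$. Then $\|B_k-\gamma\|\to0$, and the Schur complement formula gives

$$0\le B_{jj}-p_j\le Cka^{2-\epsilon/2}=o(a)\qquad(j\le k).$$

Choose $j\le k$ to maximize $|u_1(j)|$. Writing $u_1$ as a normalized Gaussian vector, we see that $N|u_1(j)|^2=(1-\epsilon+o_P(1))L$.

Given $u_1$, the variable $B_{jj}-Na|u_1(j)|^2$ has variance $O(a^2)$ and mean

$$\frac N{N-1}(S_N-a)\big(1-|u_1(j)|^2\big)=S_N+O_P(a).$$

Therefore $p_j\ge S_N+(1-\epsilon-o_P(1))aL$. ∎

### 6.3 The Narrow Windows

Put $\mathcal G(y)=N^{-1}\sum_j(x_j+y)^{-1}$ for $y>0$. Integrate by parts in the density of the $x_j$ with the vector field $1/(x+y)$, and keep the boundary term at $x=0$. The result is the exact identity

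$$\mathbb E\big(\mathcal G(y)+m^2-gy\big)^2=(m^2-gy)^2-2g+\frac{\rho_N(0)}{N^2y}.\tag{6.1}$$

Set $\eta=1/(\gamma N^2\varepsilon^2)$ in case (b), and $\eta=N^{-2/3}/\gamma$ in case (c). We claim that

$$\rho_N(0)=O(1/\eta),\qquad \mathbb P(x_1>\eta y)\to\begin{cases}e^{-y}&\text{in case (b)},\\ F_{\rm TW}(s-y)/F_{\rm TW}(s)&\text{in case (c)}.\end{cases}\tag{6.2}$$

In case (b), take $y=\varepsilon/\gamma$ in (6.1). The left side is non-negative, so $\rho_N(0)\ge(1-\varepsilon/4)/\eta$. Lemma 3(a) gives the matching upper bound, and so $\eta\rho_N(0)\to1$.

Conditioning on $x_1>x$ and shifting all points by $x$ replaces $m^2$ by $m^2+gx$. Thus $-\frac d{dx}\log\mathbb P(x_1>x)$ is the value of $\rho_N(0)$ in the shifted ensemble. For $x=O(\eta)=o(\varepsilon)$ this value is still $(1+o(1))/\eta$. Integration gives (6.2).

In case (c), $\gamma\phi^\dagger\phi$ has the law of $2(1-\varepsilon)+H$ conditioned to be positive. Here $H$ is a GUE matrix with limiting spectrum $[-2,2]$. The conditioning event has probability tending to $F_{\rm TW}(s)>0$. So (6.2) follows from the Tracy–Widom limit and the $O(N^{2/3})$ bound on the GUE one-point function at the edge [20]. This law for $x_1$ was noted in [10].

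Now put $\delta=1/(N\eta)$, so that $\delta\to0$ and $\alpha_j=\delta\,\eta/x_j$. In both cases

$$\eta+\max(-\varepsilon,0)=O(\delta^2),\qquad|\varepsilon|=O(\delta).$$

At $y=\eta$ and $y=2\eta$, the right side of (6.1) is therefore at most $C\delta^2$. Hence $\mathcal G(\eta)$ and $\mathcal G(2\eta)$ are both $\gamma+O_P(\delta)$, and

$$\sum_j\frac{\eta^2}{(x_j+\eta)(x_j+2\eta)}=\frac{\mathcal G(\eta)-\mathcal G(2\eta)}\delta=O_P(1).$$

By (6.2), both $x_1/\eta$ and its inverse are tight. It follows that $\sum_j(\eta/x_j)^2=O_P(1)$, and so $\sum\alpha_j^2=O_P(\alpha_1^2)$. Moreover

$$0\le S_N-\mathcal G(\eta)\le\delta\sum_j(\eta/x_j)^2,$$

so that $S_N=\gamma+O_P(\delta)$. Lemma 4 now applies. With Lemma 1(a), it shows that $1-R$ has the law of

$$(1+o_P(1))\,\frac{\delta\log(1/\delta)}{2\gamma}\,\frac\eta{x_1}.$$

We have $\delta=\gamma c_N$ in case (b) and $\delta=\gamma N^{-1/3}$ in case (c). Together with (6.2), this proves Theorem 3. ∎

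Parts (b) and (c) are proved here only for the quartic potential. Further into the annular phase, where $\varepsilon\to0$ and $N^{2/3}\varepsilon\to-\infty$, we have shown only that $R\to1$.

## Appendix: A Note Concerning the Mean Number of Points

We prove the formula used in Theorem 1. Let $B$ be $n\times n$, with Haar eigenvectors and distinct eigenvalues $b_i>0$. The Gelfand–Naimark formula (see [11]) states that

$$\mathbb E\prod_jp_j^{s_j}=\frac{\det[b_i^{s_j+n-j}]}{\det[b_i^{n-j}]}\prod_{i<j}\frac{j-i}{s_i-s_j+j-i}.$$

Let $\ell_i(y)=\prod_{k\ne i}(y-b_k)/(b_i-b_k)$, and put $l=n-j$. Keep only one non-zero exponent $s_j=s$. Cramer's rule gives

$$\frac{\mathbb E\,p_j^s}s=\frac{(-1)^{n-1-l}\,l!\,(n-1-l)!}{\prod_{m=0}^{n-1}(s+l-m)}\sum_ib_i^{s+l}\,[y^l]\ell_i(y),$$

where $[y^l]$ extracts a coefficient. Inverting the Mellin transform with the Beta integral, we find

$$\mathbb P(p_j>t)=\binom{n-1}l^{-1}\Big(-\frac1t\Big)^{n-1-l}\sum_i(b_i-t)_+^{n-1}\,[y^l]\ell_i(y).$$

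Insert $\binom{n-1}l^{-1}=n\int_0^\infty u^{n-1-l}(1+u)^{-n-1}du$ and sum over $l$:

$$\mathbb E\,\#\{j:p_j>t\}=n\int_0^\infty\frac{du}{(1+u)^{n+1}}\sum_i(b_i-t)_+^{n-1}\prod_{k\ne i}\frac{1+ub_k/t}{b_i-b_k}.\tag{A.1}$$

This is an integrated form of the mean density of Wei and Fyodorov [22].

Now take $b_i=1+c/w_i$, where the $w_i$ are the eigenvalues of $W_n$, and put $d=t-1>0$. The $i$-th term of the sum in (A.1) equals

$$\Big(1-\frac{d\,w_i}c\Big)_+^{n-1}\Big(1+\frac ut\Big)^{n-1}\prod_{k\ne i}\frac{y-w_k}{w_i-w_k},\qquad y=-\frac{uc}{t+u}.$$

Let $L_k$ be the Laguerre polynomials and $K_n(x,y)=\sum_{k<n}L_k(x)L_k(y)$. Heine's multiple integral for the Christoffel–Darboux kernel gives, for bounded $\varphi$,

$$\mathbb E\sum_i\varphi(w_i)\prod_{k\ne i}\frac{y-w_k}{w_i-w_k}=\int_0^\infty\varphi(x)K_n(x,y)e^{-x}dx .$$

Substitute $v=nu/(1+u)$ and rescale $x$ by $n$. Then $\mathbb E\,\#\{j\le n:\hat p_j>t\}$ equals

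$$\int_0^n{\rm d}v\,\Big(1-\frac{d\,v}{tn}\Big)^{n-1}\int_0^\infty{\rm d}x\,\Big(1-\frac{d\,x}{cn}\Big)_+^{n-1}e^{-x/n}\,\frac1nK_n\Big(\frac xn,-\frac{cv}{nt-d\,v}\Big).$$

For $x,y\ge0$ we have $|L_k(x)|\le e^{x/2}$ and $0<L_k(-y)\le e^{2\sqrt{ky}}$. Also $nt-d\,v\ge n$. So the integrand is dominated, for $n\ge2$, by

$$\exp\Big(-\frac{d\,v}{2t}-\frac{d\,x}{2c}+2\sqrt{cv}\Big).$$

Moreover $L_k(x/n)\to J_0(2\sqrt{sx})$ when $k/n\to s$. The limit as $n\to\infty$ is therefore

$$\int_0^1{\rm d}s\int_0^\infty e^{-xd/c}J_0(2\sqrt{sx})\,{\rm d}x\int_0^\infty e^{-vd/t}I_0\big(2\sqrt{scv/t}\big)\,{\rm d}v=\int_0^1\frac cd\,e^{-sc/d}\cdot\frac td\,e^{sc/d}\,{\rm d}s=\frac{ct}{(t-1)^2}.$$

By monotone convergence this is $\mathbb E\,\#\{j:\hat p_j>t\}$. ∎

## References

1. J. Feinberg and A. Zee, Nucl. Phys. B 501 (1997) 643; cond-mat/9704191.
2. J. Feinberg, R. Scalettar and A. Zee, J. Math. Phys. 42 (2001) 5718.
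3. U. Haagerup and F. Larsen, J. Funct. Anal. 176 (2000) 331.
4. A. Guionnet, M. Krishnapur and O. Zeitouni, Ann. of Math. 174 (2011) 1189.
5. M. Rudelson and R. Vershynin, J. Amer. Math. Soc. 27 (2014) 293.
6. Z. Bao, L. Erdős and K. Schnelli, Ann. Probab. 47 (2019) 1270.
7. J. Feinberg, R. Riser, R. Scalettar and A. Zee, arXiv:2606.15791.
8. A. Guionnet and O. Zeitouni, Probab. Theory Related Fields 154 (2012) 661.
9. F. Benaych-Georges, arXiv:1409.3864.
10. T. Claeys and A. B. J. Kuijlaars, math-ph/0701003.
11. M. Kieburg and H. Kösters, arXiv:1601.02586 and arXiv:1601.03724.
12. E. Kostlan, Linear Algebra Appl. 162–164 (1992) 385.
13. P. J. Forrester and J. R. Ipsen, arXiv:1807.06743.
14. G. Olshanski and A. Vershik, math/9601215.
15. T. Assiotis, arXiv:1901.03117.
16. D. S. Lubinsky, J. Anal. Math. 106 (2008) 373.
17. J. Cronvall and A. Wennman, arXiv:2511.18628.
18. E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997; G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge, 2010.
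19. L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
20. C. A. Tracy and H. Widom, Comm. Math. Phys. 159 (1994) 151; see also Chapter 3 of Anderson, Guionnet and Zeitouni in [18].
21. S. Karlin and Y. Rinott, J. Multivariate Anal. 10 (1980) 467.
22. Y. Wei and Y. V. Fyodorov, J. Phys. A 41 (2008) 502001.
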